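\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\CC}{\mathbb C}
\newcommand{\cP}{\mathbb{CP}}
\newcommand{\C}{\mathcal C}

\begin{document}

\title[Total reality by counting zeros and poles]
{Total reality of meromorphic functions\\ by counting zeros and poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ekedahl, B.~Shapiro and M.~Shapiro proved that a generic meromorphic
function of prime degree $d$ on a real algebraic curve of genus
$g>(d^2-4d+3)/3$ can be made real if all its critical points are real.
We deduce their theorem from the Riemann--Hurwitz formula: were it false,
a certain explicit rational function would have more zeros than poles.
The same argument allows one to drop either primality or genericity.
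\end{abstract}

\maketitle

\section{Introduction}

A rational function with only real critical points becomes real after a
M\"obius transformation of its target. This theorem of Eremenko and
Gabrielov \cite{EG} is the first case of the conjecture of B.~and
M.~Shapiro on rational curves in $\cP^n$, later proved for all $n$ in
\cite{MTV}. The corresponding question for source curves of higher genus was
raised in \cite{ESS}. Our aim is to give an elementary proof of the main
theorem of that paper. Let us first fix the terminology.

\medskip
\noindent{\bf Definition.} A \emph{real algebraic curve} $(\C,\sigma)$ is a
compact connected Riemann surface $\C$ with an antiholomorphic involution
$\sigma$. The fixed points of $\sigma$ are called \emph{real}. A meromorphic
function $f:\C\to\cP^1$ \emph{can be made real} if
$f\circ\sigma=\tau\circ f$ for some real structure $\tau$ on $\cP^1$, that
is, for some antiholomorphic involution of $\cP^1$.

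\begin{problem}[see \cite{ESS}]\label{pr:main}
Let $f$ be a meromorphic function on $(\C,\sigma)$, and suppose that

\noindent i) its critical points are simple and have pairwise distinct
images;

\noindent ii) its critical points are real.

\noindent Can $f$ be made real?
\end{problem}

\noindent{\bf Definition.} The \emph{total reality property} holds in degree
$d$ on $(\C,\sigma)$ if every function of degree $d$ satisfying i) and ii)
can be made real.

\begin{theorem}[Theorem 2 of \cite{ESS}]\label{th:main}
If $d$ is prime, then the total reality property holds in degree $d$ on
every real algebraic curve of genus
\begin{equation}\label{eq:g}
g>\frac{d^2-4d+3}{3}.
\end{equation}
\end{theorem}

More is known today. Degree $4$ was settled in \cite{DEISS} by means of
$K3$-surfaces. Degtyarev \cite{De} used lattices and double coverings to
lower the bound to $\frac14d^2+O(d)$. Recently B.~Shapiro \cite{Sh} reached
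$\frac19d^2+O(d)$ under an additional hypothesis on singularities, using an
orbifold Miyaoka--Yau inequality. For the cases that remain open, see
\cite[\S1.2]{Sh}.

The shortest earlier proof of Theorem~\ref{th:main} known to us is the
original one, which reappears in \cite[\S2]{DEISS} and
\cite[\S2.3]{Sh}. It maps $\C$ to $\cP^1\times\cP^1$ by $f$ and its conjugate
$\bar f$, shows that the image has a cusp for each critical point, and bounds
the number of cusps by the adjunction formula for the arithmetic genus of a
singular curve.

We keep from \cite{ESS} the idea of comparing $f$ with $\bar f$, but use no
surface, no singular curve and no arithmetic genus. Instead we multiply
together the differences of the values of $\bar f$ on a fibre of $f$. After a
normalization, the product is a rational function with at most $2d(d-1)$
poles and with a zero of order at least $3$ at each of the $2d+2g-2$ critical
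values of $f$. Now \eqref{eq:g} is just another way to write
\begin{equation}\label{eq:count}
3(2d+2g-2)>2d(d-1).
\end{equation}
So the product vanishes identically, and this forces $\bar f$ to be a
function of $f$.

With two small changes the argument gives the following.

\begin{theorem}\label{th:ext}
Let $f$ be a meromorphic function of degree $d\ge2$ on a real algebraic curve
$(\C,\sigma)$ whose genus satisfies \eqref{eq:g}, and let the ramification
divisor of $f$ be $\sigma$-invariant. If $d$ is prime, or if $f$ satisfies
{\rm i)}, then $f$ can be made real.
\end{theorem}

For prime $d$ this improves Corollary~2 of \cite{ESS}, which allows multiple
critical points when $g\ge(d-1)^2$. The case of condition i) is known, see
\cite[\S2]{De} and \cite[Lemmas 2.2 and 2.3]{Sh}.

Both theorems are proved in \S\ref{sc:pr}. In \S\ref{sc:rmk} we compare our
count with the earlier one and discuss its limits.

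\section{Proofs}\label{sc:pr}

Let $f$ and $h$ be meromorphic functions of the same degree $d\ge2$ on a
compact connected Riemann surface $\C$ of genus $g$. Assume that $h$ has no
poles in the fibres of $f$ over its critical values, and let $U\subset\cP^1$
be the set of regular values of $f$. Over any disc in $U$ the function $f$
has $d$ inverse branches $p_1,\dots,p_d$, which we call \emph{sheets}. Put
\[
h_i=h\circ p_i,\qquad \Delta=\prod_{i\ne j}(h_i-h_j),
\]
the product being taken over ordered pairs. It does not depend on the
numbering of the sheets, so $\Delta$ is a meromorphic function on $U$.

\begin{proposition}\label{pr:count}
Suppose that $f$ satisfies {\rm i)}, that every critical point of $f$ is
critical for $h$, and that \eqref{eq:g} holds. Then $\Delta\equiv0$.
\end{proposition}

\begin{proof}
Each $h_i$ enters $2(d-1)$ factors, so a pole of $h$ of order $m$ contributes
at most $2(d-1)m$ to the order of a pole of $\Delta$. Since $h$ has $d$
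poles, $\Delta$ has at most $2d(d-1)$ poles in $U$, all counted with
multiplicity.

At a critical point of $f$ and at its image choose local coordinates $z$ and
$w$ in which $f$ is $w=z^2$. The Taylor series of $h(z)$ has no linear term,
so
\[
h(z)-h(-z)=O(z^3).
\]
Two factors of $\Delta$ equal $\pm(h(z)-h(-z))$, and the others are bounded.
Hence $\Delta=O(|z|^6)=O(|w|^3)$. Thus $\Delta$ extends to a rational function
on $\cP^1$ which vanishes to order at least $3$ at every critical value
of~$f$.

By i) and the Riemann--Hurwitz formula there are $2d+2g-2$ critical values.
If $\Delta$ were not identically zero, then by \eqref{eq:count} it would have
more zeros than poles, which is impossible.
\end{proof}

\begin{proposition}\label{pr:factor}
If $\Delta\equiv0$ and $d$ is prime, then $h=\varphi\circ f$ for a rational
function~$\varphi$.
\end{proposition}

\begin{proof}
Over any disc in $U$, divide the sheets into classes, putting $p_i$ and $p_j$
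in the same class if $h_i\equiv h_j$. As $\Delta\equiv0$, some class has at
least two elements. Analytic continuation along loops in $U$ takes classes to
classes, and it acts transitively on the sheets because $f^{-1}(U)$ is
connected. So all classes have the same size. This size is at least $2$ and
divides the prime $d$, so there is only one class.

Thus $h=\varphi\circ f$ on $f^{-1}(U)$, where $\varphi=h_1=\dots=h_d$ is
meromorphic on $U$. Being bounded near the critical values, $\varphi$ is
rational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $f$ satisfy i) and ii), and put $\bar f(p)=\overline{f(\sigma(p))}$. This
is a meromorphic function of degree $d$, and by ii) it has the same critical
points as $f$. Choose $c\in\CC$ different from the finitely many values of
$\bar f$ on the critical fibres of $f$. Then Propositions~\ref{pr:count}
and~\ref{pr:factor} apply to $h=1/(\bar f-c)$ and give
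$\bar f=(c+1/\varphi)\circ f$. Taking complex conjugates, we get
$f\circ\sigma=\tau\circ f$ for an antiholomorphic map $\tau:\cP^1\to\cP^1$.
Finally, $\tau\circ\tau\circ f=f\circ\sigma\circ\sigma=f$ and $f$ is onto, so
$\tau$ is an involution.
\end{proof}

The proof of the main theorem is now complete. We turn to its extension.

\begin{proof}[Proof of Theorem~\ref{th:ext}]
Define $h$ as above. Since the ramification divisor is $\sigma$-invariant,
$f$ and $h$ have the same local degree at every point. It suffices to extend
the two propositions to this situation.

In Proposition~\ref{pr:count} condition i) is now unnecessary. At a critical
point of local degree $e$ we can write $f$ as $w=z^e$, and then
$h=a+bz^e+O(z^{e+1})$. The sheets meeting there give $e(e-1)$ factors
\[
h(\zeta z)-h(\zeta'z)=O(z^{e+1}),\qquad
\zeta^e=(\zeta')^e=1,\quad \zeta\ne\zeta',
\]
whose product is $O(|w|^{e^2-1})$. Different critical points in one fibre
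give disjoint sets of factors, and the remaining factors are bounded. So the
number of zeros of $\Delta$ is at least
\[
\sum(e^2-1)\ge3\sum(e-1)=3(2d+2g-2),
\]
where the sums run over the critical points. As before, $\Delta\equiv0$.

In Proposition~\ref{pr:factor} primality can be replaced by i). Indeed, under
i) the monodromy group of $f$ is generated by transpositions, and a
transposition cannot take a class with at least two elements to a different
class. So every class is invariant, and by transitivity there is only one.
\end{proof}

\section{Remarks and problems}\label{sc:rmk}

\noindent I. The ingredients above are classical. Up to sign, $\Delta$ is the
discriminant of $\prod_i(T-h_i)$; for such symmetric functions see
\cite[\S8]{Fo}. The order $3$ in Proposition~\ref{pr:count} is the familiar
weight of a cusp in Pl\"ucker's class formula, which explains why we arrive
at exactly the bound given by adjunction. The last two sentences of the proof
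of Theorem~\ref{th:main} follow the argument of \cite[Proposition~2]{ESS}.
The simplification lies in applying the discriminant directly on $\C$, where
the first two terms of a Taylor series replace the study of the image curve
and its singularities.

\medskip
\noindent II. The count also covers the case when only some critical points
are real. Suppose that $f$ satisfies i), has $k$ real critical points, and
cannot be made real, so that $\Delta\not\equiv0$. Since $h(z)-h(-z)=O(z)$ in
any case, $\Delta$ vanishes at every critical value, and at $k$ of them it
vanishes to order at least $3$. Hence $(2d+2g-2)+2k\le2d(d-1)$, that is,
\[
g+k\le(d-1)^2.
\]
This is the inequality of \cite[Proposition~4]{ESS} and
\cite[Proposition~5.1]{Sh}.

\medskip
\noindent III. In Theorem~\ref{th:ext} one cannot allow equality in
\eqref{eq:g}. For $(g,d)=(0,3)$ take
\[
f(z)=\frac{z^2(z+3i)}{z-i},
\]
a case of an example of Degtyarev reported in \cite{Na}; see also
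\cite[Example~3.6]{Sh}. Its critical points $0,\infty,\pm i\sqrt3$ are simple
and are permuted by complex conjugation. But $f(i)=f(\infty)$ while
$f(-i)\ne f(\infty)$, so $f$ cannot be made real. The theorem of \cite{EG}
therefore depends on each critical point being fixed by $\sigma$, which our
count does not exploit. The same is true of the case $(g,d)=(1,4)$ treated in
\cite{DEISS}, which is excluded only by using the real structure, see
\cite[\S2]{De}.

\begin{problem}
Find an argument in one variable, using the reality of the individual
critical points, that settles Problem~\ref{pr:main} for $(g,d)=(1,4)$ or
recovers the bound of \cite{De}.
\end{problem}

\begin{thebibliography}{DEISS}

\bibitem[De]{De} A.~Degtyarev, \emph{Towards the generalized Shapiro and
Shapiro conjecture}, Progr. Math. \textbf{296} (2012), 67--79;
arXiv:0807.2044.

\bibitem[DEISS]{DEISS} A.~Degtyarev, T.~Ekedahl, I.~Itenberg, B.~Shapiro and
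M.~Shapiro, \emph{On total reality of meromorphic functions}, Ann. Inst.
Fourier \textbf{57} (2007), 2015--2030; arXiv:math/0605077.

\bibitem[ESS]{ESS} T.~Ekedahl, B.~Shapiro and M.~Shapiro, \emph{First steps
towards total reality of meromorphic functions}, Mosc. Math. J. \textbf{6}
(2006), 95--106; arXiv:math/0605075.

\bibitem[EG]{EG} A.~Eremenko and A.~Gabrielov, \emph{Rational functions with
real critical points and the B.~and M.~Shapiro conjecture in real enumerative
geometry}, Ann. of Math. (2) \textbf{155} (2002), 105--129.

\bibitem[Fo]{Fo} O.~Forster, \emph{Lectures on Riemann surfaces}, Graduate
Texts in Mathematics \textbf{81}, Springer, 1981.

\bibitem[MTV]{MTV} E.~Mukhin, V.~Tarasov and A.~Varchenko, \emph{The B.~and
M.~Shapiro conjecture in real algebraic geometry and the Bethe ansatz}, Ann.
of Math. (2) \textbf{170} (2009), 863--881.

\bibitem[Na]{Na} S.~M.~Natanzon, \emph{Check of reality for complex algebraic
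functions}, arXiv:1401.4915.

\bibitem[Sh]{Sh} B.~Shapiro, \emph{Total reality of meromorphic functions in
positive genus}, preprint (2026), arXiv:2612.44853.

\end{thebibliography}

\end{document}
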